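\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\inv}{inv}

\title[A short proof of the $q$-circular strong Haagerup inequality]
{A short proof of the strong Haagerup inequality for $q$-circular systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kemp and Miyagawa showed that, on homogeneous holomorphic polynomials of degree $n$ in a $q$-circular system with $|q|<1$, the operator norm exceeds the $L^2$-norm by a factor of order at most $\sqrt{n}$, uniformly in the number of variables. We give a short, self-contained proof. The $q$-Fock space has two Wold decompositions, one for each half of the creation operators, and the inequality follows from Pythagoras' theorem and one estimate of the angles between their summands. The proof also allows operator coefficients. For $q\ge0$, its constant is asymptotically optimal up to a factor of $2$.
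\end{abstract}

\maketitle

\section{Introduction}

Haagerup's inequality \cite{Haa} says that a function $f$ on a free group, supported on the reduced words of length $n$, defines a convolution operator of norm
\[ \|\lambda(f)\|\le (n+1)\|f\|_2 . \]
Kemp and Speicher discovered that the growth in $n$ drops to a square root when the words contain no inverses of the generators. Their result covers the $\mathscr{R}$-diagonal elements of free probability, such as Haar unitaries and circular elements. Write $[d]=\{1,\dots,d\}$, and $x_w=x_{w_1}\cdots x_{w_n}$ for a word $w$ of length $|w|=n$ with letters in $[d]$.

\begin{thm}[\cite{KS}]
If $x_1,\dots,x_d$ are $*$-free copies of an $\mathscr{R}$-diagonal element $x$ in a tracial $\mathrm{C}^*$-probability space, then every $T=\sum_{|w|=n}\alpha_wx_w$ with $\alpha_w\in\mathbb{C}$ satisfies $\|T\|\le C_x\sqrt{n+1}\,\|T\|_2$, where $C_x$ depends on $x$ alone.
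\end{thm}

This \emph{strong Haagerup inequality} was extended to operator coefficients by de la Salle \cite{dlS}, and to free quantum groups by Brannan \cite{Bra} and Youn \cite{You}. For the $q$-circular systems of Mingo and Nica \cite{MN}, which are neither free nor $\mathscr{R}$-diagonal when $q\neq0$, it is due to Kemp and Miyagawa \cite[Theorem 1.2]{KM}. The purpose of this paper is a simpler proof of their theorem, which we obtain in the following explicit form. Throughout,
\[ C=\prod_{j\ge1}\frac1{1-|q|^j},\qquad D=\sum_{m,l\ge1}|q|^{ml}. \]
Both numbers are finite for $|q|<1$ and depend only on $|q|$.

\begin{thm}\label{main}
Let $-1<q<1$ and let $c_1,\dots,c_d$ be a $q$-circular system. For every $n\ge0$ and every $T=\sum_{|w|=n}\alpha_wc_w$ with $\alpha_w\in\mathbb{C}$,
\[ \|T\|\le\big(2C\sqrt{n+1}+C^{5/2}D\big)\|T\|_2 . \]
In particular, $\|T\|\le A\sqrt{n+1}\,\|T\|_2$ with $A=2C+C^{5/2}D$, whatever $d$ is.
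\end{thm}

The only earlier proof known to us is that of \cite{KM}, and we share its starting point, which comes from Bo\.zejko \cite{Boz}. Normal ordering writes $T=A_0+\dots+A_n$, where $A_k$ creates $k$ particles and annihilates $n-k$, and $\|A_k\|\le C^{3/2}\|T\|_2$. The difficulty is to do better than the triangle inequality. Kemp and Miyagawa apply the $\mathrm{C}^*$-identity twice, normal order the resulting products with a general contraction formula, estimate five families of terms, and conclude by strong induction on $n$. Here the $A_k$ are never multiplied together, and there is no induction on the degree of $T$. Instead, we cut each $A_k$ into pieces that are exactly orthogonal as $k$ varies.

The individual tools are old. Factoring $A_k$ as a row times a matrix times a column is the method of Buchholz \cite{Buc} and Nou \cite{Nou}. Splitting an operator into a part with orthogonal ranges and a part with orthogonal supports, according to the first letter of a word, is the device used by Haagerup and Pisier \cite{HP} in degree one. The Wold decomposition for deformed commutation relations is due to J\o rgensen, Schmitt and Werner \cite{JSW}. A geometrically convergent expansion along a Wold decomposition appears, for $q$-commuting families of isometries, in \cite[Section 2]{KOPY}. The step that we believe to be new is to insert the resolution of the identity \eqref{resolution}, built from two Wold decompositions, between the creation and annihilation operators of $A_k$. We take for granted only the construction of the $q$-Fock space \cite{BS}; everything else that we use is proved below.

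The rest of this introduction explains the idea at $q=0$. Section \ref{prelim} fixes notation and reproves two known lemmas. Section \ref{proof} proves Theorem \ref{main}. Section \ref{application} records the version with operator coefficients, which was left open in \cite{KM}, and compares our constant with the best possible one.

\subsection{The argument for a free circular system}\label{free}
When $q=0$, the words in the letters $1,\dots,d,\ol1,\dots,\ol d$ form an orthonormal basis of the Fock space. We have $c_i=a_i+a_{\ol i}^*$, where $a_i$ prepends the letter $i$. Since $a_{\ol i}^*a_j=0$, we get $T=\sum_kA_k(I)$, where
\[ A_k(Z)=\sum_{|u|=k,\ |v|=n-k}\alpha_{uv}\;a_{u_1}\cdots a_{u_k}\,Z\,a^*_{\ol{v_1}}\cdots a^*_{\ol{v_{n-k}}}. \]
This operator removes a prefix of $n-k$ barred letters, applies $Z$ to what remains, and prepends $k$ unbarred letters. If $\|Z\|\le1$, its norm is at most that of the matrix $(\alpha_{uv})$, hence at most $\|T\|_2$.

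Let $P_0$ be the projection onto the span of the words that do not begin with an unbarred letter. Every word produced by $A_k(P_0)$ begins with \emph{exactly} $k$ unbarred letters, so these operators have orthogonal ranges. Every word not killed by $A_k(I-P_0)$ begins with \emph{exactly} $n-k$ barred letters, so the adjoints of these operators have orthogonal ranges. Therefore
\[ \|T\|\le\Big\|\sum_kA_k(P_0)\Big\|+\Big\|\sum_kA_k(I-P_0)\Big\|\le2\sqrt{n+1}\,\|T\|_2 . \]
For $q\ne0$, distinct words need not be orthogonal. The Wold decomposition supplies the correct meaning of ``begins with exactly $k$ unbarred letters''.

\section{Background, Notation, and Two Known Lemmas}\label{prelim}

Fix $-1<q<1$. Let $H=H_1\oplus H_2$, where $H_1$ and $H_2$ have orthonormal bases $(e_i)_{i\in[d]}$ and $(e_{\ol i})_{i\in[d]}$. The tensor algebra of $H$ has a linear basis $(e_w)$ indexed by the words in these $2d$ letters, and the empty word gives the vacuum $\Omega$. Declare words of different lengths to be orthogonal, and for $|w|=|w'|=n$ set
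\begin{equation}\label{inner}
\langle e_w,e_{w'}\rangle=\sum_{\pi\in \mathfrak{S}_n}q^{\inv(\pi)}\prod_{j=1}^n\delta_{w_{\pi(j)},w'_j},
\end{equation}
where $\inv(\pi)$ counts the inversions of the permutation $\pi$. Bo\.zejko and Speicher \cite{BS} proved that this defines an inner product (we take it linear in the first variable), and that on the completion $\F$, the \emph{$q$-Fock space}, the creation operators $a_ie_w=e_{iw}$ are bounded and satisfy
\begin{equation}\label{qccr}
a_i^*a_j=q\,a_ja_i^*+\delta_{i,j}I,\qquad a_i^*\Omega=0
\end{equation}
for all letters $i,j$, barred or not. As in \cite{KM}, the $q$-circular system and the $L^2$-norm are
\[ c_i=a_i+a_{\ol i}^*\quad(i\in[d]),\qquad \|T\|_2=\|T\Omega\|. \]

We write $H^k$, $H_1^k$, $H_2^k$ for the $k$-th tensor powers of $H$, $H_1$, $H_2$, viewed as finite-dimensional subspaces of $\F$, so with the inner product \eqref{inner}. The symbol $\otimes$ is reserved for the ordinary tensor product of Hilbert spaces. Extend $a(e_w)=a_{w_1}\cdots a_{w_k}$ linearly to define $a(x)$ for $x\in H^k$, with $a(\Omega)=I$, and let
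\[ M_k\colon H^k\otimes\F\to\F,\qquad M_k(x\otimes z)=a(x)z . \]
For $S\subset[n]$ and $|w|=n$, let $w_S$ be the subword of $w$ in the positions $S$, and put
\[ S^c=[n]\setminus S,\qquad \iota(S)=\#\{(r,s)\in S^c\times S: r<s\}. \]

The first lemma is a form of Bo\.zejko's estimate \cite[Theorem 2.1]{Boz}.

\begin{lm}\label{concat}
We have $\|M_k\|^2\le C$, and for $|w|=n$,
\begin{equation}\label{adjoint}
M_k^*e_w=\sum_{S\subset[n],\ |S|=k}q^{\iota(S)}\,e_{w_S}\otimes e_{w_{S^c}}.
\end{equation}
\end{lm}

\begin{proof}
The operator $M_k^*$ vanishes on $H^n$ for $n<k$, so let $n\ge k$. In \eqref{inner}, take $w'=uv$ with $|u|=k$, and group the permutations according to $S=\pi([k])$. The inversions of $\pi$ are those within $[k]$, those within its complement, and $\iota(S)$ others. Hence
\[ \langle e_w,e_{uv}\rangle=\sum_{|S|=k}q^{\iota(S)}\langle e_{w_S},e_u\rangle\langle e_{w_{S^c}},e_v\rangle, \]
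which is \eqref{adjoint}.

It follows that $M_kM_k^*$ preserves $H^n$, and that its matrix in the basis $(e_w)$ is a linear combination of permutation matrices with coefficients $q^{\iota(S)}$. Its eigenvalues on $H^n$ are thus at most $\sum_{|S|=k}|q|^{\iota(S)}$. So is its norm there, since it is a positive operator. A set $S=\{s_1<\dots<s_k\}$ is determined by the numbers $0\le s_1-1\le\dots\le s_k-k$, which form a partition of the integer $\iota(S)$. The sum is therefore at most the generating function of all partitions at $|q|$, which is Euler's product $C$.
\end{proof}

Let $L_k$ and $\ol L_k$ be the restrictions of $M_k$ to $H_1^k\otimes\F$ and $H_2^k\otimes\F$. Both have norm at most $C^{1/2}$. The second lemma is the Wick formula in factored form; compare \cite{Boz,Nou} and \cite[Section 2]{KM}.

\begin{lm}\label{wick}
For $T=\sum_{|w|=n}\alpha_wc_w$ there are operators $X_k\colon H_2^{n-k}\to H_1^k$, depending linearly on $(\alpha_w)$, such that
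\[ T=\sum_{k=0}^nL_k(X_k\otimes I)\ol L_{n-k}^{\,*}\qquad\text{and}\qquad\|X_k\|\le C^{1/2}\|T\|_2 . \]
\end{lm}

\begin{proof}
Let $J\colon H_1^l\to H_2^l$ be the conjugate-linear map that reverses each word and bars its letters. It is anti-unitary, because \eqref{inner} is real and $\inv$ is invariant under conjugation by the order-reversing permutation. Expand the product $c_w$, let $S$ be the set of positions where a creation operator is chosen, and move these operators to the left using $a_{\ol i}^*a_j=qa_ja_{\ol i}^*$. This takes $\iota(S)$ exchanges, so
\begin{equation}\label{expand}
c_w=\sum_{S\subset[n]}q^{\iota(S)}\,a(e_{w_S})\,a(Je_{w_{S^c}})^* .
\end{equation}
In particular, $T\Omega=\sum_w\alpha_we_w$. Write $M_k^*T\Omega=\sum_sx_s\otimes y_s\in H_1^k\otimes H_1^{n-k}$. Comparing \eqref{expand} with \eqref{adjoint}, we see that the terms of $T$ with $|S|=k$ add up to
\[ \sum_sa(x_s)a(Jy_s)^*=L_k(X_k\otimes I)\ol L_{n-k}^{\,*},\qquad\text{where}\quad X_k=\sum_s\langle\,\cdot\,,Jy_s\rangle\,x_s . \]
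The Hilbert--Schmidt norm of $X_k$ is $\|\sum_sx_s\otimes y_s\|=\|M_k^*T\Omega\|\le C^{1/2}\|T\|_2$.
\end{proof}

\section{Proof of the strong Haagerup inequality}\label{proof}

Theorem \ref{main} is an immediate consequence of Lemma \ref{wick} and the next estimate, which takes the place of \cite[Lemma 3.1]{KM}.

\begin{lm}\label{key}
For arbitrary operators $X_k\colon H_2^{n-k}\to H_1^k$,
\[ \Big\|\sum_{k=0}^nL_k(X_k\otimes I)\ol L_{n-k}^{\,*}\Big\|\le2C^{1/2}\Big(\sum_{k=0}^n\|X_k\|^2\Big)^{1/2}+C^2D\max_{0\le k\le n}\|X_k\| . \]
\end{lm}

The proof uses the subspaces
\[ E_0=\bigcap_{i\in[d]}\ker a_i^*,\qquad E_m=L_m(H_1^m\otimes E_0), \]
and their barred counterparts
\[ \ol E_0=\bigcap_{i\in[d]}\ker a_{\ol i}^*,\qquad \ol E_l=\ol L_l(H_2^l\otimes\ol E_0). \]
Directly from the definitions,
\begin{equation}\label{shift}
L_k(H_1^k\otimes E_m)\subset E_{m+k},\qquad \ol L_k(H_2^k\otimes\ol E_l)\subset\ol E_{l+k}.
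\end{equation}
These spaces give the two Wold decompositions of $\F$ (cf.\ \cite{JSW}).

\begin{lm}\label{wold}
The map $L_m$ is isometric on $H_1^m\otimes E_0$, and $\F=\bigoplus_{m\ge0}E_m$ orthogonally. Likewise, $\ol L_l$ is isometric on $H_2^l\otimes\ol E_0$, and $\F=\bigoplus_{l\ge0}\ol E_l$.
\end{lm}

\begin{proof}
By symmetry it suffices to prove the first sentence. Let $x\in H_1^m$, $z\in E_0$ and $i\in[d]$. By \eqref{qccr}, $a_i^*a(x)=a(a_i^*x)+q^ma(x)a_i^*$, and so $a_i^*a(x)z=a(a_i^*x)z$. Iterating gives $a(x')^*a(x)z=a\big(a(x')^*x\big)z$ for $x'\in H_1^{m'}$. If $m'\ge m$, then $a(x')^*x=\langle x,x'\rangle\Omega$, and hence
\[ \langle a(x)z,a(x')z'\rangle=\langle x,x'\rangle\langle z,z'\rangle\qquad(z,z'\in E_0). \]
This proves the isometry (so each $E_m$ is closed) and the orthogonality.

For $r\ge1$, the orthogonal complement of $\sum_{i\in[d]}a_iH^{r-1}$ in $H^r$ lies in $E_0$. Starting from $\Omega\in E_0$ and using \eqref{shift}, we get $H^r\subset E_0+\dots+E_r$ for each $r$ in turn. So the $E_m$ span a dense subspace.
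\end{proof}

Let $P_m$ and $\ol P_l$ be the orthogonal projections onto $E_m$ and $\ol E_l$. For $q=0$ and $m,l\ge1$ these two spaces are orthogonal. In general they are nearly so.

\begin{lm}\label{angle}
For $m,l\ge1$, we have $\|P_m\ol P_l\|\le C|q|^{ml}$.
\end{lm}

\begin{proof}
Choose orthonormal bases $(x_s)$ of $H_1^m$ and $(y_t)$ of $H_2^l$. By Lemma \ref{wold}, unit vectors $f\in E_m$ and $g\in\ol E_l$ can be written as
\[ f=\sum_sa(x_s)f_s,\qquad g=\sum_ta(y_t)g_t,\qquad \sum_s\|f_s\|^2=\sum_t\|g_t\|^2=1 . \]
Barred letters differ from unbarred ones, so $a(y_t)^*a(x_s)=q^{ml}a(x_s)a(y_t)^*$ by \eqref{qccr}. Thus
\[ \langle f,g\rangle=q^{ml}\sum_{s,t}\big\langle a(y_t)^*f_s,\;a(x_s)^*g_t\big\rangle . \]
By Lemma \ref{concat}, $\sum_{s,t}\|a(y_t)^*f_s\|^2=\sum_s\|\ol L_l^{\,*}f_s\|^2\le C$, and in the same way $\sum_{s,t}\|a(x_s)^*g_t\|^2\le C$. The Cauchy--Schwarz inequality gives $|\langle f,g\rangle|\le C|q|^{ml}$.
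\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
For $Z\in B(\F)$, put $A_k(Z)=L_k(X_k\otimes Z)\ol L_{n-k}^{\,*}$, so that $\|A_k(Z)\|\le C\|X_k\|\|Z\|$. By \eqref{shift},
\begin{align}
Z=P_mZ&\quad\Longrightarrow\quad\ran A_k(Z)\subset E_{m+k},\label{left}\\
Z=Z\ol P_l&\quad\Longrightarrow\quad\ran A_k(Z)^*\subset\ol E_{l+n-k}.\label{right}
\end{align}
In the first case $A_0(Z),\dots,A_n(Z)$ have mutually orthogonal ranges, and in the second case their adjoints do. In either case, $\|\sum_kA_k(Z)\|^2\le\sum_k\|A_k(Z)\|^2$. If both hold, the sum is an orthogonal direct sum, of norm $\max_k\|A_k(Z)\|$.

We must bound $\sum_kA_k(I)$. Decompose
\begin{equation}\label{resolution}
I=P_0+(I-P_0)\ol P_0+\sum_{m,l\ge1}P_m\ol P_l .
\end{equation}
The series converges absolutely in norm by Lemma \ref{angle}, and its sum is $(I-P_0)(I-\ol P_0)$ by Lemma \ref{wold}.

The term $Z=P_0$ falls under \eqref{left}, and the term $Z=(I-P_0)\ol P_0$ under \eqref{right}. Since $L_k(I\otimes P_0)$ and $\ol L_{n-k}(I\otimes\ol P_0)$ are contractions by Lemma \ref{wold}, each of these two terms satisfies $\|A_k(Z)\|\le C^{1/2}\|X_k\|$, and therefore
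\[ \Big\|\sum_kA_k(Z)\Big\|\le C^{1/2}\Big(\sum_k\|X_k\|^2\Big)^{1/2}. \]
The term $Z=P_m\ol P_l$ falls under both \eqref{left} and \eqref{right}, so Lemma \ref{angle} gives
\[ \Big\|\sum_kA_k(P_m\ol P_l)\Big\|\le C^2|q|^{ml}\max_k\|X_k\| . \]
Adding these bounds over the terms of \eqref{resolution} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{key} to the operators $X_k$ of Lemma \ref{wick}. Each has norm at most $C^{1/2}\|T\|_2$, so $\|T\|\le(2C\sqrt{n+1}+C^{5/2}D)\|T\|_2$.
\end{proof}

\section{An Application: Operator Coefficients}\label{application}

Lemma \ref{key} involves only the operator norms of the $X_k$, and its proof is unaffected by tensoring with another Hilbert space. This yields a $q$-analog of de la Salle's inequality \cite{dlS}. For general $q$-Wick polynomials, Nou \cite[Theorem 1]{Nou} proved the corresponding lower bound, and an upper bound with $C(n+1)$ times a maximum in place of our $\ell^2$-sum.

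\begin{thm}\label{operator}
Let $\mathcal{K}$ be a Hilbert space and let $T=\sum_{|w|=n}\alpha_w\otimes c_w$ with $\alpha_w\in B(\mathcal{K})$. Let $T_k$ be the restriction of $T$ to $\mathcal{K}\otimes H_2^{n-k}$, followed by the orthogonal projection onto $\mathcal{K}\otimes H_1^k$. Then
\[ \max_{0\le k\le n}\|T_k\|\le\|T\|\le\big(2C^{1/2}+C^2D\big)\Big(\sum_{k=0}^n\|T_k\|^2\Big)^{1/2}. \]
\end{thm}

\begin{proof}
The first inequality is clear. Applying Lemma \ref{wick} to each $c_w$, we obtain operators $X_k\colon\mathcal{K}\otimes H_2^{n-k}\to\mathcal{K}\otimes H_1^k$ with
\[ T=\sum_{j=0}^n(I_{\mathcal{K}}\otimes L_j)(X_j\otimes I)(I_{\mathcal{K}}\otimes\ol L_{n-j})^* . \]
The $j$-th term changes the length of a word by $2j-n$, so only $j=k$ contributes to $T_k$. Since $\ol L_{n-k}^{\,*}y=y\otimes\Omega$ for $y\in H_2^{n-k}$, and $L_k(x\otimes\Omega)=x$, we get $T_k=X_k$. Now repeat the proof of Lemma \ref{key} with
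\[ A_k(Z)=(I_{\mathcal{K}}\otimes L_k)(X_k\otimes Z)(I_{\mathcal{K}}\otimes\ol L_{n-k})^*,\qquad Z\in B(\F). \]
The spaces in \eqref{left} and \eqref{right} become $\mathcal{K}\otimes E_{m+k}$ and $\mathcal{K}\otimes\ol E_{l+n-k}$, and all the norm estimates stay the same.
\end{proof}

At $q=0$, the operator $T_k$ is the block matrix $(\alpha_{uv})_{|u|=k,\,|v|=n-k}$ up to a relabeling of its columns. We then recover the circular case of de la Salle's operator norm inequality, with the constant $2$ in place of his smaller $\sqrt e$.

Finally, the test vector that Kemp and Miyagawa use to show that the rate $\sqrt{n+1}$ is sharp \cite[Corollary 4.2]{KM} also shows that Theorem \ref{main} has the right dependence on $q\ge0$ in its leading term.

\begin{cor}
Let $0\le q<1$, and let $\gamma_n$ be the least constant such that $\|T\|\le\gamma_n\|T\|_2$ for all $d$ and all $T=\sum_{|w|=n}\alpha_wc_w$ with $\alpha_w\in\mathbb{C}$. Then
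\[ C\le\liminf_{n\to\infty}\frac{\gamma_n}{\sqrt{n+1}}\le\limsup_{n\to\infty}\frac{\gamma_n}{\sqrt{n+1}}\le2C . \]
\end{cor}

\begin{proof}
The upper bound follows from Theorem \ref{main}. For the lower bound, let $[k]_q!=\prod_{j=1}^k\frac{1-q^j}{1-q}$ and $\binom nk_q=\frac{[n]_q!}{[k]_q![n-k]_q!}=\sum_{|S|=k}q^{\iota(S)}$, and let $i^k$ denote the word consisting of $k$ copies of the letter $i$. By \eqref{expand} and \eqref{qccr},
\[ c_1^n\,e_{\ol1^n}=\sum_{k=0}^n\binom nk_q\frac{[n]_q!}{[k]_q!}\,e_{1^k\ol1^k}. \]
The vectors $e_{1^k\ol1^k}$ are orthogonal and have norms $[k]_q!$, while $\|e_{\ol1^n}\|^2=\|c_1^n\|_2^2=[n]_q!$. Hence $\gamma_n^2\ge\sum_{k=0}^n\binom nk_q^2$. Since $\binom nk_q\to C$ as $\min(k,n-k)\to\infty$, the claim follows.
\end{proof}

\begin{thebibliography}{KOPY18}

\bibitem[Bo\.z99]{Boz}
M.~Bo\.zejko, \emph{Ultracontractivity and strong Sobolev inequality for $q$-Ornstein--Uhlenbeck semigroup $(-1<q<1)$}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{2} (1999), 203--220.

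\bibitem[BS91]{BS}
M.~Bo\.zejko and R.~Speicher, \emph{An example of a generalized Brownian motion}, Comm. Math. Phys. \textbf{137} (1991), 519--531.

\bibitem[Bra12]{Bra}
M.~Brannan, \emph{Quantum symmetries and strong Haagerup inequalities}, Comm. Math. Phys. \textbf{311} (2012), 21--53.

\bibitem[Buc99]{Buc}
A.~Buchholz, \emph{Norm of convolution by operator-valued functions on free groups}, Proc. Amer. Math. Soc. \textbf{127} (1999), 1671--1682.

\bibitem[dlS09]{dlS}
M.~de la Salle, \emph{Strong Haagerup inequalities with operator coefficients}, J. Funct. Anal. \textbf{257} (2009), 3968--4002.

\bibitem[Haa79]{Haa}
U.~Haagerup, \emph{An example of a nonnuclear $C^*$-algebra, which has the metric approximation property}, Invent. Math. \textbf{50} (1979), 279--293.

\bibitem[HP93]{HP}
U.~Haagerup and G.~Pisier, \emph{Bounded linear operators between $C^*$-algebras}, Duke Math. J. \textbf{71} (1993), 889--925.

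\bibitem[JSW95]{JSW}
P.~E.~T. J\o rgensen, L.~M. Schmitt, and R.~F. Werner, \emph{Positive representations of general commutation relations allowing Wick ordering}, J. Funct. Anal. \textbf{134} (1995), 33--99.

\bibitem[KM24]{KM}
T.~Kemp and A.~Miyagawa, \emph{The strong Haagerup inequality for $q$-circular systems}, arXiv:2409.03177.

\bibitem[KS07]{KS}
T.~Kemp and R.~Speicher, \emph{Strong Haagerup inequalities for free $\mathscr{R}$-diagonal elements}, J. Funct. Anal. \textbf{251} (2007), 141--173.

\bibitem[KOPY18]{KOPY}
A.~Kuzmin, V.~Ostrovskyi, D.~Proskurin, and R.~Yakymiv, \emph{On $q$-tensor product of Cuntz algebras}, arXiv:1812.08530.

\bibitem[MN01]{MN}
J.~A. Mingo and A.~Nica, \emph{Random unitaries in non-commutative tori, and an asymptotic model for $q$-circular systems}, Indiana Univ. Math. J. \textbf{50} (2001), 953--987.

\bibitem[Nou04]{Nou}
A.~Nou, \emph{Non injectivity of the $q$-deformed von Neumann algebra}, Math. Ann. \textbf{330} (2004), 17--38.

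\bibitem[You21]{You}
S.-G. Youn, \emph{Strong Haagerup inequalities on non-Kac free orthogonal quantum groups}, arXiv:2109.01964.

\end{thebibliography}

\end{document}
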